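\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering with harmonic trapping]{A short proof of modified scattering for the nonlinear Schr\"odinger equation with harmonic trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hani and Thomann proved that small solutions of the cubic Schr\"odinger equation on $\R\times\R^d$, $1\le d\le4$, with a harmonic trap in the last $d$ variables, are asymptotic to solutions of a resonant system, and they constructed the modified wave operators. We give one short argument for both theorems. It compares the two evolutions over a single period of the trap, and needs no normal form and no decomposition into resonant and nonresonant interactions. The hypotheses are weaker than the original ones, and the convergence comes with a rate.
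\end{abstract}
\maketitle

\section{Introduction}

This paper concerns small solutions of the cubic Schr\"odinger equation with one free direction and $d$ trapped ones,
\begin{equation}\label{NLS}
(i\partial_t+\DD)U=\kappa|U|^2U,\qquad \DD=-\partial_x^2+\HH,\qquad \HH=-\Delta_y+|y|^2,
\end{equation}
where $(x,y)\in\R\times\R^d$, $1\le d\le4$ and $\kappa=\pm1$. Their large time behavior was determined by Hani and Thomann~\cite{HT}. Our purpose is to give a short, self-contained proof of that result.

\subsection{Physical context}
For $d=2$, equation~\eqref{NLS} models a Bose--Einstein condensate in an elongated trap whose axial confinement is neglected. As the condensate spreads along the axis, the interaction weakens like $1/t$, while the transverse oscillations keep a fixed period. The slow evolution is therefore governed by an averaged equation. For $d=2$ this is the continuous resonant equation of~\cite{FGH,GHT}. Consequences for the quasi one-dimensional approximation are drawn in~\cite{HT}, and we do not revisit them.

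\subsection{Mathematical framework and results}
With two or more free directions, small solutions scatter~\cite{ACS}. With one, the cubic term is long range. On the line it produces a logarithmic phase correction \cite{Oz,HN,KP,IT}. On $\R\times\mathbb T^d$, Hani, Pausader, Tzvetkov and Visciglia~\cite{HPTV} showed that the correction is the flow of a resonant system, and~\cite{HT} adapts their method to~\eqref{NLS}.

Two later works simplify this method on waveguides. Liu~\cite{Liu} treats $\R\times\mathbb T^d$ by wave packet testing and normal form corrections, and obtains convergence in norms weaker than that of the data. Camps and Staffilani~\cite{CS} treat Diophantine waveguides, where the effective system preserves a Sobolev norm that controls $L^\infty$. For~\eqref{NLS} only one derivative is known to be preserved in general, and for $d\ge2$ this is the main difficulty.

Let $\Pi_n$ be the spectral projection of $\HH$ for the eigenvalue $2n+d$, and set
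\[
\mathcal F_xF(\xi,y)=\wh F(\xi,y)=\frac1{2\pi}\int_\R e^{-ix\xi}F(x,y)\,dx .
\]
The \emph{limit system} is
\begin{equation}\label{LS}
i\partial_\tau G=\kappa\RR[G,G,G],\qquad
\mathcal F_x\RR[G_1,G_2,G_3](\xi)=\TT[\wh G_1(\xi),\wh G_2(\xi),\wh G_3(\xi)],
\end{equation}
where
\[
\TT[f_1,f_2,f_3]=\sum_{n_1-n_2+n_3=n}\Pi_n\big(\Pi_{n_1}f_1\,\ov{\Pi_{n_2}f_2}\,\Pi_{n_3}f_3\big).
\]
Fix a real number $N>4$. Writing $\|\cdot\|_2$ for the $L^2$ norm, we put $\|f\|_{\Sigma^s}=\|\HH^{s/2}f\|_2$ on $\R^d$, and on $\R\times\R^d$
\[
\|F\|_{H^N}=\|\DD^{N/2}F\|_2,\qquad \|F\|_S=\|F\|_{H^N}+\|xF\|_2,\qquad \|F\|_{S_1}=\|F\|_S+\|xF\|_S .
\]

\begin{theorem}[Modified scattering]\label{thm1}
Let $1\le d\le4$ and $N>4$. There are $\eps_0,C>0$ with the following property. If $\eps:=\|U_0\|_{S_1}\le\eps_0$, then~\eqref{NLS} has a unique solution $U\in\mathcal C([0,\infty);H^N)$ with $U(0)=U_0$. Moreover $e^{-it\DD}U\in\mathcal C([0,\infty);S)$, and there is a solution $G\in\mathcal C([0,\infty);S)$ of~\eqref{LS} such that
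\begin{align}
\|e^{-it\DD}U(t)-G(\pi\ln t)\|_S&\le C\eps^3t^{-1/6},&&t\ge1,\label{conv}\\
\|U(t)\|_{L^\infty_x\Sigma^1_y}&\le C\eps(1+t)^{-1/2},&&t\ge0.\label{decay}
\end{align}
In particular $\|U(t)-e^{it\DD}G(\pi\ln t)\|_{H^N}\to0$ as $t\to+\infty$.
\end{theorem}

\begin{theorem}[Modified wave operators]\label{thm2}
Let $d,N,\eps_0,C$ be as above. If $\eps:=\|G_0\|_{S_1}\le\eps_0$, then~\eqref{LS} has a unique solution $G\in\mathcal C([0,\infty);S)$ with $G(0)=G_0$. There is a solution $U$ of~\eqref{NLS}, with $e^{-it\DD}U\in\mathcal C([0,\infty);S)$, for which~\eqref{conv} and~\eqref{decay} hold.
\end{theorem}

In~\cite{HT} one assumes that $N\ge8$ and that the data are small in the stronger norm
\[
\|F\|_{S^+}=\|F\|_{S_1}+\|(1-\partial_x^2)^4F\|_S .
\]
Thus our statements contain the main results of that paper, Theorems~1.2 and~1.3, together with their refinements in the $S$ norm, Theorems~5.1 and~5.2.

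\subsection{Ideas of the proof and comments}
The proof in~\cite{HT} splits the nonlinearity into high frequency, nonresonant and resonant parts. These are treated by bilinear Strichartz estimates on long time intervals, by a normal form and integrations by parts in frequency, and by stationary phase. We keep the nonlinearity whole and rely on three observations.

\smallskip
\emph{An estimate for the full nonlinearity.} Over one period of the trap, the norm $\|\rho\,e^{it\DD}h\|_{L^2}$ is controlled by $\|h\|_2$ and $\|\rho\|_{L^\infty_{t,x}L^4_y}$, up to an error that measures the variation of $\rho$ in $x$ (Lemma~\ref{bil}). For $\rho=|U|$ the error is of lower order, and $\Sigma^1\subset L^4$. So the one preserved derivative is enough for the energy estimates, and no oscillation has to be exploited.

\smallskip
\emph{Weights from symmetry.} The weight $x$ generates the Galilean group. Comparing a solution with its own boosts turns a Lipschitz bound in $S$ into a bound in $S_1$. No trilinear estimate in $S_1$ is needed.

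\smallskip
\emph{One argument for both theorems.} The maps that advance the two equations by one period satisfy the same Lipschitz bound, and their difference is summable. Hence an orbit of either map is asymptotic to an orbit of the other.

\smallskip
Several ideas are borrowed. From~\cite{HPTV,HT} we take the use of a conserved norm $Z$ to control a slowly growing norm $S$, the Strichartz bound for the resonant term, the cutoff in $x$ in Lemma~\ref{avg}, and the principle that $L^2$ bounds transfer to $S$. We prove that principle by truncation, in the spirit of Tartar's nonlinear interpolation~\cite{Tar}, using the vector fields of~\cite{Ca,ACS}. The factorization~\eqref{fact} is classical, see~\cite{HN}. Lemma~\ref{bil} uses the wave packet transform with an evolving window of Kato, Kobayashi and Ito~\cite{KKI}. Comparing period maps is a standard device in averaging theory~\cite{SVM}, and the final fixed point is of Lyapunov--Perron type.

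No result of~\cite{HPTV,HT} is used in the proofs. Apart from textbook material, we quote only~\eqref{equiv} and~\eqref{stri} below. The latter is specific to the trap, and we make no claim about the torus.

\subsection{Plan of the paper}
Section~\ref{sec2} fixes the notation and collects elementary estimates. Section~\ref{sec3} records two properties of the limit system. The period maps are studied in Section~\ref{sec4}, and both theorems follow in Section~\ref{sec5}. Section~\ref{sec6}, which is independent of Sections~\ref{sec3}--\ref{sec5}, proves the transfer principle.

\section{Notations and preliminary estimates}\label{sec2}

\subsection{Standard notations}
Implicit constants depend only on $d$ and $N$. For a trilinear map $\QQ$ (conjugate linear in its second argument) we write $\QQ(F)=\QQ[F,F,F]$. We fix a smooth function $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

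For $s\ge0$ one has \cite[Lemma~2.4]{YZ}
\begin{equation}\label{equiv}
\|f\|_{\Sigma^s}\simeq\|\langle\nabla\rangle^sf\|_2+\|\langle y\rangle^sf\|_2 .
\end{equation}
Since $d\le4$, it follows that $\Sigma^1\subset L^4$, that $\Sigma^s\subset L^\infty$ for $s>2$, and that $H^N\subset L^\infty$. We also need the Strichartz estimate
\begin{equation}\label{stri}
\int_0^\pi\|e^{it\HH}f\|_{L^4(\R^d)}^2\,dt\lesssim\|f\|_2^2,\qquad 1\le d\le4 .
\end{equation}
Indeed, Mehler's formula gives $\|e^{it\HH}\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$ for $|t|\le\pi/4$. The theorem of Keel and Tao~\cite{KT} then bounds $e^{it\HH}f$ in $L^{8/d}_tL^4_y$ on bounded intervals, and $8/d\ge2$.

\subsection{The nonlinearity}
Let $L_t$ be either $e^{it\DD}$ or $e^{it\HH}\mathcal F_x$, and consider
\begin{equation}\label{cubic}
L_t^{-1}\big(L_tF_1\;\ov{L_tF_2}\;L_tF_3\big).
\end{equation}
We call this expression $\NN^t[F_1,F_2,F_3]$ in the first case and $\BB^t[F_1,F_2,F_3]$ in the second. Since $e^{i\pi\HH}=e^{i\pi d}$, the map $\BB^t$ is $\pi$-periodic in $t$. Expanding in eigenfunctions gives
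\begin{equation}\label{mean}
\RR=\frac1\pi\int_0^\pi\BB^t\,dt .
\end{equation}
In terms of $F(t)=e^{-it\DD}U(t)$ and $F(t)=G(\pi\ln t)$ respectively, equations~\eqref{NLS} and~\eqref{LS} become
\begin{align}
i\partial_tF&=\kappa\,\NN^t(F),\qquad t\ge0,\label{eqN}\\
i\partial_tF&=\kappa\,\frac\pi t\RR(F),\qquad t\ge1.\label{eqR}
\end{align}

Let $M_t=e^{-ix^2/4t}$. The explicit kernel of $e^{-it\partial_x^2}$ gives, for $t>0$,
\begin{equation}\label{fact}
e^{it\DD}F(x,\cdot)=\sqrt{\frac\pi t}\;e^{i\pi/4-ix^2/4t}\;e^{it\HH}\,\wh{M_tF}\Big(-\frac x{2t},\cdot\Big),
\end{equation}
and therefore
\begin{equation}\label{NB}
\NN^t(F)=\frac\pi t\,M_t^{-1}\BB^t(M_tF).
\end{equation}
Multiplication by $e^{isx}$ translates $\wh F$ and commutes with $M_t$. So it commutes with $\BB^t$, $\RR$ and $\NN^t$, and it maps solutions of~\eqref{eqN} or~\eqref{eqR} to solutions. This is the Galilean symmetry.

\subsection{The norms}
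As $N>4$, we can fix $\theta\in(0,\frac18)$ with $\frac12+4\theta+\frac{2+\theta}N\le1$. Define
\[
\|F\|_Z=\sup_{\xi\in\R}\|\wh F(\xi,\cdot)\|_{\Sigma^1},\qquad
\|F\|_W=\int_\R\langle x\rangle^{2\theta}\|F(x,\cdot)\|_{\Sigma^{2+\theta}}\,dx .
\]
Then
\begin{equation}\label{interp}
\|F\|_Z\lesssim\|F\|_W\lesssim\|F\|_2^\theta\|F\|_S^{1-\theta}\le\|F\|_S .
\end{equation}
For the middle inequality, put $a=\frac12+3\theta$ and $b=\frac{2+\theta}N$. By Cauchy--Schwarz in $x$, and then H\"older in $x$ and the spectral variable of $\HH$,
\[
\|F\|_W\lesssim\|\langle x\rangle^a\HH^{bN/2}F\|_2\le\|\langle x\rangle F\|_2^a\,\|\HH^{N/2}F\|_2^b\,\|F\|_2^{1-a-b},
\]
and $1-a-b\ge\theta$.

The operators $e^{isx}$ preserve the $Z$ norm. They form a strongly continuous group on the reflexive space $S$, with generator $ix$. Hence, for every $F\in S$,
\begin{equation}\label{gen}
\|xF\|_S=\lim_{s\to0}|s|^{-1}\|(e^{isx}-1)F\|_S\in[0,\infty].
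\end{equation}

\subsection{Preliminary estimates}

\begin{lemma}\label{disp}
Let $t\ge1$ and $u=e^{it\DD}F$. Then, for all $x,x',y$,
\begin{align}
\|u\|_{L^\infty}&\lesssim t^{-1/2}\|F\|_W,\label{d1}\\
\|u\|_{L^\infty_x\Sigma^1_y}&\lesssim t^{-1/2}\big(\|F\|_Z+t^{-\theta}\|F\|_W\big),\label{d2}\\
\big||u(x,y)|-|u(x',y)|\big|&\lesssim t^{-1/2-\theta}|x-x'|^\theta\|F\|_W.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
All three are read off from~\eqref{fact}, since $e^{it\HH}$ is an isometry of each $\Sigma^s$ and $\Sigma^{2+\theta}\subset L^\infty$. For~\eqref{d2} we use $|M_t-1|\lesssim t^{-\theta}|x|^{2\theta}$. For~\eqref{d3} we use $|e^{-iz\xi}-e^{-iz\xi'}|\lesssim|z|^\theta|\xi-\xi'|^\theta$ in the integral defining $\wh{M_tF}$.
\end{proof}

All our trilinear estimates come from the next lemma, which is proved in Section~\ref{sec6}.

\begin{lemma}[Transfer principle]\label{transfer}
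Let $L_t$ be either of the two families above, and let $\mu$ be a finite positive measure on a bounded interval. Let $\QQ[F_1,F_2,F_3]$ be the integral of~\eqref{cubic} with respect to $d\mu(t)$, and set
\[
p(F)=\sup_{\|h\|_2=1}\Big(\int\|L_tF\cdot L_th\|_2^2\,d\mu(t)\Big)^{1/2}.
\]
Then for $F_1,F_2,F_3\in S$, with constants independent of $\mu$,
\begin{align}
\|\QQ[F_1,F_2,F_3]\|_2&\lesssim\min_i\ \|F_i\|_2\prod_{j\ne i}p(F_j),\label{t1}\\
\|\QQ[F_1,F_2,F_3]\|_S&\lesssim\sum_i\|F_i\|_S\prod_{j\ne i}p(F_j).\label{t2}
\end{align}
\end{lemma}

When $\mu$ is the Dirac mass at $t$, we have $p(F)\lesssim\|L_tF\|_{L^\infty}$. Now $\|e^{it\HH}\wh F\|_{L^\infty}\lesssim\|F\|_W$. Also $\|e^{it\DD}F\|_{L^\infty}\lesssim(1+t)^{-1/2}\|F\|_S$, by~\eqref{d1} for $t\ge1$ and by $H^N\subset L^\infty$ for $t\le1$. Therefore, for $t\ge0$,
\begin{equation}\label{crude}
(1+t)\|\NN^t[F_1,F_2,F_3]\|_S+\|\BB^t[F_1,F_2,F_3]\|_S\lesssim\|F_1\|_S\|F_2\|_S\|F_3\|_S ,
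\end{equation}
and $\RR$ obeys the same bound as $\BB^t$. These expressions are continuous in $t$ with values in $L^2$ and bounded in $S$, hence strongly measurable in $S$. Thus~\eqref{eqN} and~\eqref{eqR}, taken in integral form, are ordinary differential equations in $S$.

\begin{lemma}\label{local}
Let $\QQ^t$ be $\NN^t$ or $\frac\pi t\RR$. Let $J$ be an interval of length at most $\pi$ on which the trilinear norm of $\QQ^t$ on $S$ is at most $a$, and let $t_0\in J$. Suppose that $ar^2$ is small enough. Then, for $\|F\|_S\le r$, the corresponding equation has a unique solution in $\mathcal C(J;S)$ equal to $F$ at $t_0$. It has the form $F+f(t,F)$, where
\[
f(t,F)=-i\kappa\int_{t_0}^t\QQ^s(F)\,ds+E(t,F).
\]
The maps $f(t,\cdot)$ and $E(t,\cdot)$ vanish at $0$. On the ball $\|F\|_S\le r$ they are Lipschitz in $S$, with constants $O(ar^2)$ and $O(a^2r^4)$ respectively.
\end{lemma}

\begin{proof}
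Picard iteration gives the solution and the bound for $f$. In particular $\|f\|_S\lesssim ar^3$. The remainder is $E=-i\kappa\int_{t_0}^t(\QQ^s(F+f)-\QQ^s(F))\,ds$. Its integrand is a sum of seven trilinear terms in $F$ and $f$, each containing $f$. Each has Lipschitz constant $O(a\cdot r^2\cdot ar^2)$.
\end{proof}

\section{The resonant system}\label{sec3}

The limit system is controlled by the $Z$ norm, and it conserves that norm. Both facts are in~\cite{HT}; we include the short proofs.

\begin{lemma}\label{resbil}
For $F\in S$ and $h\in L^2$,
\[
\int_0^\pi\|e^{it\HH}\wh F\cdot e^{it\HH}\wh h\|_2^2\,dt\lesssim\|F\|_Z^2\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
For each $\xi$ we have $\|e^{it\HH}\wh F(\xi)\|_{L^4}\lesssim\|F\|_Z$. Apply H\"older in $y$ and~\eqref{stri} to $\wh h(\xi)$, then integrate in $\xi$.
\end{proof}

\begin{lemma}\label{cons}
If $G\in\mathcal C(J;S)$ solves~\eqref{LS} on an interval $J$, then $\|G(\tau)\|_Z$ is constant.
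\end{lemma}

\begin{proof}
Fix $\xi$. By~\eqref{interp}, the function $g(\tau)=\wh G(\tau,\xi,\cdot)$ is $\mathcal C^1$ with values in $\Sigma^{2+\theta}$, and it solves $i\partial_\tau g=\kappa\TT(g)$. Put $v(s)=e^{is\HH}g$, so that $\HH v=-i\partial_sv$. By~\eqref{mean},
\[
\frac d{d\tau}\|g\|_{\Sigma^1}^2=\frac{2\kappa}\pi\int_0^\pi\operatorname{Im}\langle|v|^2v,\HH v\rangle\,ds
=\frac\kappa{2\pi}\int_0^\pi\partial_s\|v\|_{L^4}^4\,ds=0,
\]
because $|v|$ is $\pi$-periodic.
\end{proof}

\section{Structure of the nonlinearity}\label{sec4}

Fix $\gamma=\frac1{24}$ and $\delta=\theta\gamma$. For integers $n\ge1$ set $I_n=[n\pi,(n+1)\pi]$ and
\[
\|F\|_{(n)}=\|F\|_S+n^\gamma\|F\|_2,\qquad
K_n(\eta)=\{F\in S:\ \|F\|_Z\le\eta,\ \|F\|_S\le\eta n^\delta\}.
\]
Let $\eta$ be small and $F\in K_n(\eta)$. By~\eqref{crude}, Lemma~\ref{local} applies on $I_n$ with $a\simeq n^{-1}$ and $r=\eta n^\delta$. So each of~\eqref{eqN} and~\eqref{eqR} has a solution on $I_n$ starting from $F$, and
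\begin{equation}\label{within}
\sup_{t\in I_n}\|f(t,F)\|_S\lesssim\eta^3n^{-1+3\delta}.
\end{equation}
We denote the value at time $(n+1)\pi$ by $F+\Phi_n(F)$ for~\eqref{eqN}, and by $F+\Psi_n(F)$ for~\eqref{eqR}. The main result of this section compares these increments.

\begin{proposition}\label{period}
For $\eta$ small enough, $n\ge1$, $F,F'\in K_n(\eta)$ and $\Theta_n\in\{\Phi_n,\Psi_n\}$,
\begin{align}
\|\Theta_n(F)\|_S&\lesssim\eta^2n^{-1}\|F\|_S,\label{p1}\\
\|\Theta_n(F)-\Theta_n(F')\|_{(n)}&\lesssim\eta^2n^{-1}\|F-F'\|_{(n)},\label{p2}\\
\|\Phi_n(F)-\Psi_n(F)\|_{(n)}&\lesssim\eta^2n^{-5/4}\|F\|_{S_1}.\label{p3}
\end{align}
\end{proposition}

\subsection{A bilinear estimate}

\begin{lemma}\label{bil}
Let $I$ be an interval of length $\pi$. Suppose that a measurable function $\rho\ge0$ on $I\times\R\times\R^d$ satisfies, for all $t,x,z,y$,
\[
\|\rho(t,x,\cdot)\|_{L^4}\le1,\qquad|\rho(t,x,y)-\rho(t,z,y)|\le|x-z|^\theta .
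\]
Then $\|\rho\,e^{it\DD}h\|_{L^2(I\times\R\times\R^d)}\lesssim\|h\|_2$.
\end{lemma}

\begin{proof}
By time translation and density we may take $I=[0,\pi]$ and $h$ in the Schwartz class. Let $g$ be a Gaussian on $\R$ with $\|g\|_2=1$. Put $g_t=e^{-it\partial_x^2}g$, $v=e^{it\DD}h$ and
\[
b_{z,\xi}(y)=\int_\R h(x,y)\,\ov{g(x-z)}\,e^{-ix\xi}\,dx .
\]
By Plancherel, $\iint\|b_{z,\xi}\|_2^2\,dz\,d\xi=2\pi\|h\|_2^2$. The free flow $e^{-it\partial_x^2}$ is unitary and sends $e^{ix\xi}g(x-z-2t\xi)$ to $e^{it\xi^2+ix\xi}g_t(x-z)$. Hence
\[
\int_\R v(t,x,y)\,\ov{g_t(x-z)}\,e^{-ix\xi}\,dx=e^{it\xi^2}\big(e^{it\HH}b_{z+2t\xi,\xi}\big)(y),
\]
and Plancherel gives
\begin{equation}\label{packet}
\int_\R|v(t,x,y)|^2|g_t(x-z)|^2\,dx=\frac1{2\pi}\int_\R\big|e^{it\HH}b_{z+2t\xi,\xi}(y)\big|^2\,d\xi .
\end{equation}

Now multiply the inequality
\[
\rho(t,x,y)^2\le2\rho(t,z,y)^2+2|x-z|^{2\theta}
\]
by $|v(t,x,y)|^2|g_t(x-z)|^2$ and integrate in $t,x,y,z$. The left side gives $\|\rho v\|_{L^2}^2$. The last term gives $O(\|h\|_2^2)$, since $\int|z|^{2\theta}|g_t(z)|^2dz$ is bounded on $[0,\pi]$. By~\eqref{packet} and H\"older in $y$, the remaining term is at most
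\[
\frac1\pi\int_0^\pi\!\!\iint\|e^{it\HH}b_{z+2t\xi,\xi}\|_{L^4}^2\,dz\,d\xi\,dt
=\frac1\pi\iint\!\int_0^\pi\|e^{it\HH}b_{z,\xi}\|_{L^4}^2\,dt\,dz\,d\xi .
\]
By~\eqref{stri}, this is $O(\|h\|_2^2)$.
\end{proof}

\begin{corollary}\label{sharp}
Let $\QQ_n$ be $\int_{I_n}\NN^t\,dt$ or $\int_{I_n}\frac\pi t\RR\,dt$. Then $\QQ_n$ satisfies~\eqref{t1} and~\eqref{t2} with $p$ replaced by
\[
p_n(F)=n^{-1/2}\big(\|F\|_Z+n^{-\theta}\|F\|_W\big).
\]
\end{corollary}

\begin{proof}
By~\eqref{d2} and~\eqref{d3}, Lemma~\ref{bil} applies on $I_n$ to $\rho=|e^{it\DD}F|/(Cp_n(F))$. So in the first case Lemma~\ref{transfer} holds with $p\lesssim p_n$. In the second case the same follows from~\eqref{mean}, Lemma~\ref{resbil} and $\int_{I_n}dt/t\le1/n$.
\end{proof}

\subsection{Averaging over one period}

\begin{lemma}\label{avg}
For $F\in S_1$ and $n\ge1$,
\[
\Big\|\int_{I_n}\Big(\NN^t(F)-\frac\pi t\RR(F)\Big)dt\Big\|_S\lesssim n^{-4/3}\|F\|_S^2\|F\|_{S_1}.
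\]
\end{lemma}

\begin{proof}
The map $\BB^t-\RR$ has mean zero on $I_n$, and $\frac\pi t=\frac1n+O(n^{-2})$ there. Hence $\int_{I_n}\frac\pi t(\BB^t-\RR)(F)\,dt$ has $S$ norm $O(n^{-2}\|F\|_S^3)$. It remains to show that, for $t\ge1$,
\begin{equation}\label{goal}
\Big\|\frac t\pi\NN^t(F)-\BB^t(F)\Big\|_S\lesssim t^{-1/3}\|F\|_S^2\|F\|_{S_1}.
\end{equation}

Multiplication by a function of $x$ is bounded on $S$ by its $\mathcal C^{\lceil N\rceil}$ norm. Let $\ell=t^{1/3}$ and $F_c=\varphi(x/\ell)F$. Then $\|F_c\|_S\lesssim\|F\|_S$. Using the multiplier $(1-\varphi(x/\ell))/x$, we also get $\|F-F_c\|_S\lesssim\ell^{-1}\|xF\|_S$. By~\eqref{crude}, we may therefore replace $F$ by $F_c$ on the left side of~\eqref{goal}.

The functions $F_c$ and $M_tF_c$ are supported in $|x|\le2\ell$. Since $\BB^t$ acts by convolution in $x$, the function $\BB^t(M_tF_c)$ is supported in $|x|\le6\ell$. So, with $m=(M_t-1)\varphi(x/6\ell)$, identity~\eqref{NB} reads
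\[
\frac t\pi\NN^t(F_c)=(1+\ov m)\,\BB^t\big((1+m)F_c\big).
\]
Since $\|m\|_{\mathcal C^{\lceil N\rceil}}\lesssim\ell^2/t=t^{-1/3}$, estimate~\eqref{goal} follows from~\eqref{crude}.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{period}}
By Lemma~\ref{local},
\[
\Theta_n(F)=-i\kappa\QQ_n(F)+E_n(F),
\]
where $\QQ_n$ is as in Corollary~\ref{sharp}, $E_n(0)=0$, and $E_n$ has Lipschitz constant $O(\eta^4n^{-2+4\delta})$ in $S$. Since $\|\cdot\|_{(n)}\le2n^\gamma\|\cdot\|_S$ and $4\delta+\gamma<\frac34$, the contribution of $E_n$ is acceptable in all three estimates. We turn to $\QQ_n$.

As $\delta\le\theta$, we have $p_n(F)\lesssim\eta n^{-1/2}$ on $K_n(\eta)$. Corollary~\ref{sharp} then gives~\eqref{p1}.

For~\eqref{p2}, put $h=F-F'$ and write
\[
\QQ_n(F)-\QQ_n(F')=\QQ_n[h,F,F]+\QQ_n[F',h,F]+\QQ_n[F',F',h].
\]
Since $p_n(h)\lesssim n^{-1/2}\|h\|_W$, Corollary~\ref{sharp} gives
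\begin{align*}
\|\QQ_n(F)-\QQ_n(F')\|_2&\lesssim\eta^2n^{-1}\|h\|_2,\\
\|\QQ_n(F)-\QQ_n(F')\|_S&\lesssim\eta^2n^{-1}\big(\|h\|_S+n^\delta\|h\|_W\big).
\end{align*}
The norm $\|\cdot\|_{(n)}$ was chosen to absorb the last term: by~\eqref{interp},
\[
n^\delta\|h\|_W\lesssim(n^\gamma\|h\|_2)^\theta\|h\|_S^{1-\theta}\le\|h\|_{(n)} .
\]
This proves~\eqref{p2}.

Finally,~\eqref{p3} follows from Lemma~\ref{avg}, because $-\frac43+2\delta+\gamma\le-\frac54$.\qed

\section{Proof of the main results}\label{sec5}

In this section $(\Theta,\Theta')$ stands for either $(\Phi,\Psi)$ or $(\Psi,\Phi)$, and $\eta>0$ is small.

\subsection{Global bounds}

\begin{lemma}\label{global}
Suppose that $\|F_1\|_Z+\|F_1\|_{S_1}\le\eta/4$. Then the sequence $F_{n+1}=F_n+\Theta_n(F_n)$ is defined for all $n\ge1$, and
\begin{equation}\label{orbit}
F_n\in K_n(\eta/2),\qquad\|\Phi_n(F_n)-\Psi_n(F_n)\|_{(n)}\lesssim\eta^3n^{-7/6}.
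\end{equation}
\end{lemma}

\begin{proof}
Take $\eta$ so small that the right sides of~\eqref{p1} and~\eqref{p2}, including their constants, are at most $\delta n^{-1}$ times the norm appearing there. Note that $\prod_{k<m}(1+\delta/k)\le2m^\delta$.

Assume that $F_k\in K_k(\eta/2)$ for all $k\le n$; this holds for $n=1$. By~\eqref{p1},
\[
\|F_{n+1}\|_S\le2(n+1)^\delta\|F_1\|_S\le\tfrac\eta2(n+1)^\delta .
\]

Next, if $|s|$ is small, then $e^{isx}F_k\in K_k(\eta)$ for all $k\le n$, and $\Theta_k(e^{isx}F_k)=e^{isx}\Theta_k(F_k)$ by the Galilean symmetry. Applying~\eqref{p2} to $F_k$ and $e^{isx}F_k$, we find
\[
\|(e^{isx}-1)F_{k+1}\|_{(k+1)}\le\Big(\frac{k+1}k\Big)^\gamma\Big(1+\frac\delta k\Big)\|(e^{isx}-1)F_k\|_{(k)} .
\]
Iterate, divide by $|s|$ and use~\eqref{gen}. This gives $\|xF_k\|_S\lesssim\eta k^{\gamma+\delta}$, hence $\|F_k\|_{S_1}\lesssim\eta k^{1/12}$ for $k\le n$. By~\eqref{p3}, the second bound in~\eqref{orbit} holds for all indices $k\le n$, with a constant independent of $n$.

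Finally, $\|F_k+\Psi_k(F_k)\|_Z=\|F_k\|_Z$ by Lemma~\ref{cons}. For either choice of $\Theta$ we deduce that $\|F_{k+1}\|_Z\le\|F_k\|_Z+C\eta^3k^{-7/6}$. Summing, we get $\|F_{n+1}\|_Z\le\eta/4+C'\eta^3\le\eta/2$. Thus $F_{n+1}\in K_{n+1}(\eta/2)$, and the induction is complete.
\end{proof}

\subsection{Modified wave operators and small data scattering}

\begin{lemma}\label{shadow}
Let $(F_n)$ be as in Lemma~\ref{global}. There is a sequence $F'_n\in K_n(\eta)$ such that
\[
F'_{n+1}=F'_n+\Theta'_n(F'_n),\qquad\|F'_n-F_n\|_S\lesssim\eta^3n^{-1/6}.
\]
\end{lemma}

\begin{proof}
The sequence $F'_n=F_n+h_n$ satisfies the recursion if $h=(h_n)$ is a fixed point of
\[
(\Gamma h)_n=\sum_{k\ge n}\big(\Theta_k(F_k)-\Theta'_k(F_k+h_k)\big).
\]
We use the Banach space of sequences with norm $\|h\|_*=\sup_nn^{1/6}\|h_n\|_{(n)}$, and its ball $\|h\|_*\le\eta^2$. On this ball $F_n+h_n\in K_n(\eta)$, by~\eqref{interp} and~\eqref{orbit}. We have $\|\cdot\|_{(n)}\le\|\cdot\|_{(k)}$ for $k\ge n$, and $\sum_{k\ge n}k^{-7/6}\le7n^{-1/6}$. So~\eqref{orbit} and~\eqref{p2} give
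\[
\|\Gamma0\|_*\lesssim\eta^3,\qquad\|\Gamma h-\Gamma h'\|_*\lesssim\eta^2\|h-h'\|_* .
\]
Hence $\Gamma$ is a contraction of the ball, and its fixed point has norm $O(\eta^3)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
For Theorem~\ref{thm1}, solve~\eqref{eqN} on $[0,\pi]$ with initial value $U_0$, and take $\Theta=\Phi$. For Theorem~\ref{thm2}, solve~\eqref{eqR} on $[1,\pi]$ with initial value $G_0$, and take $\Theta=\Psi$. In both cases let $F_1$ be the value at $t=\pi$. By Lemma~\ref{local}, the map from the datum to $F_1$ is $2$-Lipschitz on a small ball of $S$. It fixes $0$ and commutes with $e^{isx}$, so~\eqref{gen} gives $\|F_1\|_{S_1}\le2\eps$. Thus Lemmas~\ref{global} and~\ref{shadow} apply with $\eta$ equal to a fixed multiple of $\eps$.

Join the points $F_n$ by solving the given equation on each $I_n$. This yields a global solution $F(t)$, continuous in $S$, with $F(n\pi)=F_n$. In the same way, the points $F'_n$ yield a solution $F'(t)$ of the other equation on $[\pi,\infty)$. We extend it backwards to its initial time ($1$ or $0$) by Lemma~\ref{local}. For $t\in I_n$, Lemma~\ref{shadow} and~\eqref{within} give
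\[
\|F(t)-F'(t)\|_S\lesssim\eta^3n^{-1/6}+\eta^3n^{-1+3\delta}\lesssim\eps^3t^{-1/6}.
\]
On $[1,\pi]$ the same bound holds, since both solutions vary there by $O(\eps^3)$. One of $F,F'$ is $e^{-it\DD}U(t)$ and the other is $G(\pi\ln t)$, so this is~\eqref{conv}.

By~\eqref{within}, both solutions are $O(\eps)$ in $Z$ and $O(\eps(1+t)^\delta)$ in $S$. Then~\eqref{decay} follows from~\eqref{d2} for $t\ge1$, and from the Sobolev embedding in $x$ for $t\le1$. Finally, $e^{it\DD}$ is a strongly continuous unitary group on $H^N$, so $U\in\mathcal C([0,\infty);H^N)$. Uniqueness of $U$ in this class follows from $H^N\subset L^\infty$ and Gronwall's inequality in $L^2$. Uniqueness of $G$ with given initial value follows from Lemma~\ref{local}.
\end{proof}

\section{Transfer principle}\label{sec6}

It remains to prove Lemma~\ref{transfer}. Write $D_z=-i\partial_z$, and let $A$ range over the self-adjoint operators $x$, $D_x$, $y_j$, $D_{y_j}$ ($1\le j\le d$). Put $N_A=1$ if $A=x$, and $N_A=N$ otherwise. By~\eqref{equiv},
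\begin{equation}\label{SA}
\|F\|_S\simeq\|F\|_2+\sum_A\big\||A|^{N_A}F\big\|_2 .
\end{equation}

\begin{lemma}\label{sym}
Let $L_t$ be either of the two families, and let $A$ be one of these operators.
\begin{enumerate}
\item For real $s$, the function $|L_te^{isA}F|$ is a translate of $|L_tF|$ by a vector that does not depend on $F$.
\item If $F_1,F_2,F_3$ have $A$-spectrum in $[-r,r]$, and $L_tF_j\in L^2\cap L^\infty$, then the function~\eqref{cubic} has $A$-spectrum in $[-3r,3r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^{it\DD}xe^{-it\DD}=x+2tD_x$ and
\[
e^{it\HH}y_je^{-it\HH}=\cos(2t)y_j+\sin(2t)D_{y_j},\qquad
e^{it\HH}D_{y_j}e^{-it\HH}=\cos(2t)D_{y_j}-\sin(2t)y_j .
\]
Also $D_x$ commutes with $\DD$, and $\mathcal F_x$ turns $x,D_x$ into $-D_\xi,\xi$. In every case, therefore, $L_tAL_t^{-1}=az+bD_z$, where $z$ is one of the coordinates and $a,b$ are real.

If $b=0$, both claims are immediate. Otherwise $az+bD_z=\ov\chi\,(bD_z)\,\chi$ with $\chi=e^{iaz^2/2b}$. Then (1) holds because $e^{isbD_z}$ is a translation. For (2), put $u_j=L_tF_j$ and note that
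\[
\chi\,u_1\ov{u_2}u_3=(\chi u_1)\,\ov{(\chi u_2)}\,(\chi u_3).
\]
Each factor on the right has Fourier support, in the variable $z$, in $[-r/|b|,r/|b|]$. These supports add under multiplication.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{transfer}]
Each $L_t$ is a fixed multiple of a unitary operator. Hence, for $h\in L^2$,
\[
|\langle\QQ[F_1,F_2,F_3],h\rangle|\lesssim\int\big\|L_tF_1\cdot L_tF_2\cdot L_tF_3\cdot L_th\big\|_{L^1}\,d\mu(t).
\]
Group $F_i$ with one of the other two functions, and $h$ with the remaining one. Cauchy--Schwarz then gives~\eqref{t1}.

Fix $A$. For $\lambda>0$ put
\[
F^\lambda=\varphi(A/\lambda)F=\int_\R\wh\varphi(s)\,e^{isA/\lambda}F\,ds .
\]
By Lemma~\ref{sym}(1), applied to both $F$ and $h$, we have $p(e^{isA}F)=p(F)$. Minkowski's inequality gives $p(F^\lambda)\lesssim p(F)$ uniformly in $\lambda$, and likewise $\|L_tF^\lambda\|_{L^\infty}\lesssim\|L_tF\|_{L^\infty}$. By Lemma~\ref{sym}(2), the function $\QQ[F_1^\lambda,F_2^\lambda,F_3^\lambda]$ has $A$-spectrum in $[-6\lambda,6\lambda]$. Changing one argument at a time and using~\eqref{t1}, we obtain
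\begin{align*}
\big\|\one_{|A|>6\lambda}\QQ[F_1,F_2,F_3]\big\|_2
&\le\big\|\QQ[F_1,F_2,F_3]-\QQ[F_1^\lambda,F_2^\lambda,F_3^\lambda]\big\|_2\\
&\lesssim\sum_i\|\one_{|A|>\lambda}F_i\|_2\prod_{j\ne i}p(F_j).
\end{align*}
Square this and integrate against $\lambda^{2N_A-1}d\lambda$ on $(0,\infty)$. By the spectral theorem,
\[
\big\||A|^{N_A}\QQ[F_1,F_2,F_3]\big\|_2\lesssim\sum_i\big\||A|^{N_A}F_i\big\|_2\prod_{j\ne i}p(F_j).
\]
Together with~\eqref{t1} and~\eqref{SA}, this proves~\eqref{t2}.
\end{proof}

\end{document}
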